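\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Sharp Lyapunov theorems]{Sharp Lyapunov Theorems for Evolutionary Semigroups in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An evolutionary family on a Banach space $E$ has an exponential dichotomy exactly when the generator $G$ of its evolutionary semigroup is invertible on $L_p(\bbR;E)$ or $C_0(\bbR;E)$. We find the best possible dichotomy estimates in terms of $\|G^{-1}\|$ and the growth bound of the family. They are optimal for every $p$ and at every time, on both the stable and the unstable subspace. We also obtain the best constants for the Green's function and the dichotomy projections. For $p=2$ it follows that the semigroup bounds of Wei and of Helffer and Sj\"ostrand are attained at all times, which answers a question of Helffer, Sj\"ostrand and Viola.
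\end{abstract}

\maketitle

\section{Introduction}

Consider a well-posed equation $v'=A(x)v$ in a Banach space $E$, whose propagator satisfies
\begin{equation}\label{growth}
\|U(x,s)\|\le Me^{\beta(x-s)},\qquad x\ge s .
\end{equation}
The evolutionary semigroup $(e^{tG}f)(x)=U(x,x-t)f(x-t)$ acts on $F_p=L_p(\bbR;E)$, $1\le p<\infty$, and on $F_\infty=C_0(\bbR;E)$. The main theorem of Latushkin and Montgomery-Smith \cite[Theorems 3.1 and 3.4]{LM} says that $G$ is invertible if and only if the equation has an exponential dichotomy. Their separability assumption on $E$ was later removed; see \cite{LR,B1,CL}. The theorem is qualitative. It leaves open what the dichotomy estimates are when one knows that
\begin{equation}\label{inv}
\|G^{-1}\|_{B(F_p)}\le 1/r .
\end{equation}

This question has been studied mostly for semigroups on Hilbert space with $p=2$. There \eqref{inv} means that $\|(i\xi-A)^{-1}\|\le1/r$ on the real line $\xi\in\bbR$, and one is asking for a quantitative form of the theorem of Gearhart and Pr\"uss \cite{G,P}. Explicit estimates were given by Helffer and Sj\"ostrand \cite{HS1}. Wei \cite{W} proved that
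\begin{equation}\label{wei}
\|e^{tA}\|\le e^{\pi/2-rt}
\end{equation}
for contraction semigroups. Helffer and Sj\"ostrand \cite{HS2} then used a Riccati equation to extend \eqref{wei} to stable semigroups with a general a priori bound $\|e^{tA}\|\le m(t)$. Helffer, Sj\"ostrand and Viola \cite{HSV} showed that $\min\{1,e^{\pi/2-rt}\}$ is optimal for $t\le\pi/(2r)$, and raised the question whether equality in \eqref{wei} can occur at any later time \cite[Section 1.1]{HSV}. Estimates for semigroups on Banach spaces, in terms of the $L_p$-norm of a convolution operator, are due to Latushkin and Yurov \cite{LY} and Helffer \cite{H}. For hyperbolic semigroups on Hilbert space, see \cite[Theorem 1.6]{HS1}, where the norm of the spectral projection enters as a factor, and the estimates of the Green's function by Baskakov \cite{B2}.

We determine the optimal estimates in the full generality of \cite{LM}. Let $1/p+1/q=1$, and put
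\[
\Phi_p(z)=\frac{e^{qz}}q+\frac{e^{-pz}}p,\qquad 1<p<\infty .
\]
Let $\Phi_1(z)=e^{-z}$ for $z\le0$ and $\Phi_\infty(z)=e^{z}$ for $z\ge0$, both being $+\infty$ elsewhere. Set $\nu=2$ if $1<p<\infty$, and $\nu=1$ if $p=1$ or $p=\infty$. For $\beta>-r$ and for $\beta\ge r$, respectively, define
\begin{equation}\label{K}
K_+=M^\nu\exp\int_{\bbR}\frac{(\beta+r)\,dz}{\beta+r\Phi_p(z)},
\qquad K_-=M^\nu e^{z_+-z_-},
\end{equation}
where $[z_-,z_+]=\{z:r\Phi_p(z)\le\beta\}$. We prove in Theorem \ref{main} that \eqref{growth} and \eqref{inv} imply, for $t=x-s\ge0$,
\begin{align}
\|U(x,s)v\|&\le\min\{Me^{\beta t},K_+e^{-rt}\}\|v\|, && v\in\Im P(s),\label{st}\\
\|U(x,s)v\|&\ge K_-^{-1}e^{rt}\|v\|, && v\in\Ker P(s).\label{unst}
\end{align}
Here $P(\cdot)$ is the dichotomy projection, and $P=I$ if $\beta<r$. \emph{Neither estimate can be improved at any $t>0$.} In fact, one semigroup on an $L_p$-space (a $C_0$-space if $p=\infty$) attains both bounds at all times.

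The same constants work on the whole space: the Green's function is bounded by $K_+e^{-r|t|}$ and $K_-e^{-r|t|}$ on the two sides of the diagonal, with no factor $\|P\|$. In particular $\|I-P\|\le K_-$ and $\|P\|\le1+K_-$, and these two bounds are optimal for $\beta>r$. The results on the stable part hold for general a priori bounds $m(t)$.

Some special values may be helpful. For $p=2$ one has $K_-=M^2(\beta+\sqrt{\beta^2-r^2})/r$. For $p=1,\infty$ one has $K_+=M(1+\beta/r)^{1+r/\beta}$ and $K_-=M\beta/r$. For $\beta=0$ and $1<p<\infty$,
\[
K_+=M^2\exp\frac{\pi(p-1)^{1/p}}{p\sin(\pi/p)} .
\]

For stable semigroups the upper bound \eqref{st} belongs to the line of work described above, and for Hilbert space and $p=2$ it is the bound of \cite{W,HS2}. From those papers we borrow the idea of testing \eqref{inv} on a cut-off orbit, with a cut-off given by a Riccati equation. The new points are the optimality at every time, the unstable estimate, and the sharp treatment of the projections. The last rests on measuring part of the orbit in a quotient norm, and on a separate argument for short times. One quantity is left undetermined. If $\beta\ge r$, and $t>0$ is so small that $Me^{\beta t}<K_+e^{-rt}$, we show only that the supremum of the unrestricted norms $\|U(s+t,s)P(s)\|$ lies between these two numbers.

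The proofs are arranged as follows. Section 2 treats scalar equations, which supply both the test functions and the extremal examples. Section 3 proves the estimates for arbitrary evolutionary families. Section 4 assembles the scalar examples into a single semigroup.

We write $B(E)$ for the bounded operators on $E$, $Q=I-P$, and $\|\cdot\|_p$ for the norm in $F_p$. Replacing $U(x,s)$ by $U(x/r,s/r)$ replaces $m(t)$ by $m(t/r)$ and multiplies $\|G^{-1}\|$ by $r$. \emph{All lemmas and proofs are therefore written for $r=1$.}

\section{Scalar Case}

\subsection{The Riccati Equation}
Note that $\Phi_p\ge1=\Phi_p(0)$ and $\Phi_q(z)=\Phi_p(-z)$.

\begin{defn}
A \emph{majorant} is a continuous function $m:[0,\infty)\to(0,\infty)$ such that $m(t+s)\le m(t)m(s)$, and $e^tm(t)$ is nondecreasing and unbounded.
\end{defn}

Let $m$ be a majorant and $1<p\le\infty$. Solve
\begin{equation}\label{ric}
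y'=m^{-q}+(q-1)m^py^p,\qquad y(0)=0,
\end{equation}
where the last term is absent if $p=\infty$, and put $V_p=y^{-1/q}$. Then $V_p(0+)=\infty$. As long as $V_p\ge m$, the solution cannot blow up, and
\begin{equation}\label{ricV}
-V_p'/V_p=\Phi_p\big(\log(V_p/m)\big)\ge1 .
\end{equation}
Thus $e^tV_p$ is nonincreasing while $e^tm\to\infty$, and there is a first point $a_p\in(0,\infty)$ where $V_p(a_p)=m(a_p)$. Define
\begin{equation}\label{Kplus}
k_p=e^{a_p}m(a_p)\quad(1<p\le\infty),\qquad k_1=1,\qquad K_+=k_pk_q .
\end{equation}
If $m(t)=Me^{\beta t}$ with $\beta>-1$, then $z=\log(V_p/m)$ satisfies $z'=-\beta-\Phi_p(z)$. Hence $a_p=\int_0^\infty(\beta+\Phi_p)^{-1}dz$, and \eqref{Kplus} agrees with \eqref{K}.

\begin{lem}\label{test}
Let $1<p<\infty$, $V=V_p$, $W=V_q$, $a=a_p$ and $b=a_q$.

a) There is $\chi\in C^1[0,a]$ with $\chi(0)=0$, $\chi(a)=1$, $0\le\chi\le\chi'$ and
\[
D(t):=\int_0^t\big((\chi')^p-\chi^p\big)m^p=(\chi V)^p(t),\qquad 0<t\le a .
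\]

b) There is a positive $\theta\in C^1[0,b]$ with $|\theta'|\le\theta$ and
\[
\int_0^t\big(\theta^p-|\theta'|^p\big)m^{-p}=(\theta/W)^p(t),\qquad0<t\le b .
\]

c) Extend $\chi$, $\chi m$, $\chi'm$ and $D$ by zero to $t<0$. For $\delta>0$ put $\gamma=m(a)^{-p}\int_{a-\delta}^a(\chi m)^p$. Then
\begin{gather}
D(a-\delta)+\int_{a-\delta}^a(\chi'm)^p=m(a)^p(1+\gamma),\label{c1}\\
\int_{a-\delta}^a(e^{s-a+\delta}-1)(\chi'm)^p(s)\,ds\le m(a)^p(e^\delta-1-\gamma).\label{c2}
\end{gather}
\end{lem}

\begin{proof}
a) Put $h=(V/m)^q\ge1$, and solve $\chi'=h\chi$, $\chi(a)=1$ on $(0,a]$. By \eqref{ric}, the function $(\log(\chi/y))'=-(q-1)m^py^{p-1}$ is continuous on $[0,a]$. So $\chi/y$ has a positive limit at $0$. It follows that $\chi(0+)=0$, that $\chi'=(\chi/y)m^{-q}$ is continuous on $[0,a]$, and that $(\chi V)^p=(\chi/y)^py$ tends to $0$ at $0$. Since $pq=p+q$, we have $h^p=h(V/m)^p$. Now \eqref{ricV} gives
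\[
\big((\chi V)^p\big)'=(\chi V)^p\big(h-(m/V)^p\big)=(h^p-1)(\chi m)^p .
\]

b) Put $h=(m/W)^q\le1$, and let $\theta$ be a positive solution of $\theta'=-h\theta$. Equation \eqref{ricV} with index $q$ gives
\[
\big((\theta/W)^p\big)'=(\theta/W)^p\big((W/m)^p-h\big)=(1-h^p)(\theta/m)^p ,
\]
and $\theta/W$ vanishes at $0$.

c) We have $(\chi'm)^p=D'+(\chi m)^p$ and $D(a)=m(a)^p$, which proves \eqref{c1}. After integration by parts, the left side of \eqref{c2} equals
\[
m(a)^p(e^\delta-1-\gamma)-\int_{a-\delta}^ae^{s-a+\delta}\big(D-(\chi m)^p\big)(s)\,ds .
\]
The integrand is nonnegative because $V\ge m$.
\end{proof}

\subsection{Extremal Weights}
A positive continuous function $w$ on $\bbR$ defines the scalar propagator $U_w(x,s)=w(x)/w(s)$. Let $G_w$ denote the generator of its evolutionary semigroup on $F_p$, with $E=\bbC$. The next lemma is a form of the classical Riccati method for Hardy inequalities (cf.\ \cite{Be}).

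\begin{lem}\label{hardy}
Let $V>0$ be piecewise $C^1$ with finitely many jumps. Suppose that $z=\log(V/w)$ is constant near $-\infty$ and near $+\infty$.

a) If $-V'/V=\Phi_p(z)$ and all jumps of $V$ are downward, then $U_w$ is exponentially stable and $\|G_w^{-1}\|\le1$.

b) If $V'/V=\Phi_p(z)$ and $V$ is continuous, then $U_w$ has a dichotomy with $P=0$ and $\|G_w^{-1}\|\le1$.
\end{lem}

\begin{proof}
a) Near $\pm\infty$ we have $w'/w\le-1$, so $U_w$ is stable. For continuous $f$ with compact support, $-G_w^{-1}f=g$, where $g(x)=w(x)\int_{-\infty}^xf/w$. The function $N=|g|e^z=V\big|\int_{-\infty}^xf/w\big|$ vanishes near $-\infty$, has only downward jumps, and satisfies
\[
N'\le e^z|f|-\Phi_p(z)N\quad\text{a.e.}
\]
For $1<p<\infty$, Young's inequality gives $pN^{p-1}e^z|f|\le|f|^p+(p/q)e^{qz}N^p$. Hence $(N^p)'\le|f|^p-|g|^p$. This also holds for $p=1$, where $z\le0$. Integrating, we get $\|g\|_p\le\|f\|_p$. For $p=\infty$ we have $z\ge0$ and $N'\le e^z(|f|-N)$, so $|g|\le N\le\|f\|_\infty$.

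b) Now $w'/w\ge1$ near $\pm\infty$, and $(G_w^{-1}f)(x)=w(x)\int_x^\infty f/w$. The reflection $x\mapsto-x$ reduces the estimate to a).
\end{proof}

\begin{lem}\label{exst}
Let $m$ be a majorant, $1\le p\le\infty$ and $T>0$. There are weights $w$ such that $U_w$ is stable, $U_w(x,s)\le m(x-s)$ for $x\ge s$, $\|G_w^{-1}\|\le1$, and $w(T)/w(0)$ exceeds any given number less than $\min\{m(T),K_+e^{-T}\}$.
\end{lem}

\begin{proof}
The function $\ell(t)=t+\log m(t)$ is nonnegative, nondecreasing and subadditive. Since $\ell(0)$ may be positive, we first insert a short ramp. For $0<\eps<\min\{1,T/2\}$ put
\[
\lambda(t)=\ell(0)t/\eps\quad(0\le t\le\eps),\qquad\lambda(t)=\ell(t-\eps)\quad(t\ge\eps).
\]
Then $\lambda$ is continuous and nondecreasing, $\lambda(0)=0$, and
\begin{gather}
\lambda(t)-\lambda(s)\le\ell(t-s)\quad(0\le s\le t),\label{mod}\\
\lambda(x)+\lambda(T-x)\ge\ell(T-2\eps)\quad(0\le x\le T).\label{sum}
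\end{gather}
Both follow from subadditivity when the arguments of $\lambda$ are at least $\eps$, and from monotonicity otherwise. Put $\hat m(t)=e^{\lambda(t)-t}$, so that $\hat m\le m$.

If $p>1$, solve \eqref{ric} with $\hat m$ in place of $m$ and with $y(0)=\eps$. As before we obtain a function $\hat V_p$ and a first point $\hat a_p$ where $\hat V_p=\hat m$. Put $\kappa_p=\lambda(\hat a_p)$. For the index $1$ put $\hat a_1=\kappa_1=0$. Define $\hat V_q$, $\hat a_q$ and $\kappa_q$ in the same way. We claim that
\begin{equation}\label{kappa}
\liminf_{\eps\to0}\kappa_p\ge\log k_p,
\end{equation}
and likewise for $q$. Indeed, let $p>1$ and $0<t<a_p$. As $\eps\to0$, the functions $\hat m^{\pm1}$ converge boundedly to $m^{\pm1}$ on $(0,t]$. So the perturbed solution converges to the solution $y$ of \eqref{ric} uniformly on $[0,t]$. There $ym^q<1$ and $\hat m\le m$, so $\hat a_p>t$ for small $\eps$. Hence $\liminf\kappa_p\ge\ell(t)$, and we let $t\to a_p$.

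Now set
\[
\Lambda=\min\{\ell(T-2\eps),\kappa_p+\kappa_q\},\qquad c=\min\{\kappa_p,\Lambda\}.
\]
Let $x_1$ be the first point where $\lambda=c$, and let $T-x_2$ be the first point where $\lambda=\Lambda-c$. Then $x_1\le\hat a_p$ and $T-x_2\le\hat a_q$, and \eqref{sum} shows that $0\le x_1\le x_2\le T$. On $[0,T]$ define $w(x)=e^{\omega(x)-x}$, where
\[
\omega(x)=\max\big\{\min\{\lambda(x),c\},\ \Lambda-\lambda(T-x)\big\}.
\]
By \eqref{sum}, the weight $w$ has the three pieces shown below. We define $V$ next to them:
\[
\begin{array}{lll}
w=\hat m(x),&V=\hat V_p(x),&0\le x<x_1,\\[2pt]
w=e^{c-x},&V=w,&x_1\le x\le x_2,\\[2pt]
w=e^{\Lambda-T}/\hat m(T-x),\quad&V=e^{\Lambda-T}/\hat V_q(T-x),\quad&x_2<x\le T .
\end{array}
\]
The function $z=\log(V/w)$ is $\ge0$, $=0$ and $\le0$ on the respective pieces, so $V$ jumps only downward. On each piece $-V'/V=\Phi_p(z)$, by \eqref{ricV} and the identity $\Phi_q(z)=\Phi_p(-z)$. Extend $w$ and $V$ continuously to $\bbR$ by keeping $z$ constant outside $[0,T]$ and taking $w'/w=-\Phi_p(z)$ there. Lemma \ref{hardy}a) applies.

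The inequality $\omega(x)-\omega(s)\le\ell(x-s)$ holds on $[0,T]$. Indeed, by \eqref{mod} it holds for each of the three functions that define $\omega$, and it is preserved by maxima and minima. Outside $[0,T]$ the function $\omega=x+\log w$ is nonincreasing, so the inequality holds for all $x\ge s$. This means that $U_w(x,s)\le m(x-s)$. Finally, $w(T)/w(0)=e^{\Lambda-T}$, and we use \eqref{kappa}.
\end{proof}

\begin{lem}\label{exun}
Let $M\ge1$, $\beta\ge1$, $1\le p\le\infty$ and $T>0$. There are weights $w$ such that $U_w$ has a dichotomy with $P=0$, satisfies \eqref{growth} and $\|G_w^{-1}\|\le1$, and $w(0)/w(T)$ is arbitrarily close to $K_-e^{-T}$.
\end{lem}

\begin{proof}
Take $\rho\in(0,\log M)$, or $\rho=0$ if $M=1$. Put $\rho_\pm=\rho$, except that $\rho_+=0$ if $p=1$ and $\rho_-=0$ if $p=\infty$. For large $N$, let $z$ be the following continuous piecewise linear function, whose slopes are $0$ and $\pm N$. It starts at the constant value $z_-$ and falls to $z_--\rho_-$, which it reaches at $x=0$. It rises to $0$ and stays there. It rises to $z_++\rho_+$, which it reaches at $x=T$. It then falls to $z_+$ and stays there.

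Let $V$ be a positive solution of $V'/V=\Phi_p(z)$, and put $w=Ve^{-z}$. Lemma \ref{hardy}b) applies, and
\[
\log\frac{w(0)}{w(T)}=z(T)-z(0)-\int_0^T\Phi_p(z)=z_+-z_-+\rho_++\rho_--T+O(1/N).
\]
This is arbitrarily close to $\log K_--T$ when $\rho$ is close to $\log M$ and $N$ is large.

It remains to check \eqref{growth}. The function $g=\log w-\beta x$ has derivative $\Phi_p(z)-\beta-z'$. For large $N$ it is nonincreasing except on the two segments where $z$ falls. If $M=1$ these segments are absent, and we are done. Otherwise $g$ gains $\rho_\pm+O(1/N)$ on them, and between them it loses at least $\rho_++\rho_--O(1/N)$. Hence $g(x)-g(s)\le\rho+O(1/N)<\log M$ for $x\ge s$.
\end{proof}

\section{Non-autonomous Case}

An \emph{evolutionary family} is a strongly continuous family $\{U(x,s)\}_{x\ge s}$ in $B(E)$ with $U(s,s)=I$ and $U(x,\tau)U(\tau,s)=U(x,s)$, which satisfies \eqref{growth} for some $M$ and $\beta$. It has an \emph{exponential dichotomy} if there is a bounded, strongly continuous, projection-valued function $P(\cdot)$ with the following properties. First, $P(x)U(x,s)=U(x,s)P(s)$. Second, $U(x,s)$ maps $\Ker P(s)$ bijectively onto $\Ker P(x)$; we denote the inverse by $U(s,x)$. Third, the Green's function
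\[
\Gamma(x,s)=U(x,s)P(s)\quad(x\ge s),\qquad\Gamma(x,s)=-U(x,s)Q(s)\quad(x<s)
\]
decays exponentially in $|x-s|$.

We use the qualitative theory in the following form \cite[Theorems 3.13 and 3.17]{CL}. For every Banach space $E$ and $1\le p\le\infty$, one has $\sigma(e^{tG})\setminus\{0\}=e^{t\sigma(G)}$ for $t>0$, and $\sigma(G)$ is invariant under vertical translations. The operator $G$ is invertible if and only if $U$ has an exponential dichotomy. In that case multiplication by $P(\cdot)$ is the Riesz projection of $e^G$ for the unit disk. Integrating the stable and unstable parts of the semigroup gives
\[
-(G^{-1}f)(x)=(\calG f)(x):=\int_\bbR\Gamma(x,s)f(s)\,ds .
\]
The function $\Gamma$ is strongly continuous off the diagonal; see also \cite[Chapter 4]{CL}.

In Subsections 3.1 and 3.2 we assume that $G$ is invertible and $\|\calG\|_{B(F_p)}\le1$.

\subsection{The Spaces $L_p$, $1<p<\infty$}
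For a given $f\in F_p$ and an interval $J$, write
\[
\Delta(J)=\int_J\big(\|f(x)\|^p-\|\calG f(x)\|^p\big)\,dx .
\]
Our assumption gives $\Delta(J)\ge0$ whenever $f$ vanishes outside $J$.

\begin{lem}\label{sel}
Let $u$ be a continuous $E$-valued function on an interval, let $R$ be $P$ or $Q$, and put $n(x)=\dist(u(x),\Im R(x))$. Then $n$ is measurable, and for each $\eps>0$ there is a strongly measurable $\tilde u$ with $\tilde u(x)-u(x)\in\Im R(x)$ and $\|\tilde u(x)\|\le n(x)+\eps$.
\end{lem}

\begin{proof}
For rational $\rho$, the set $\{n<\rho\}$ is the union of the open sets $\{x:\|u(x)+R(x)v\|<\rho\}$, $v\in E$. Countably many of these have the same union. So there is a sequence $(v_j)$ with $n(x)=\inf_j\|u(x)+R(x)v_j\|$ for all $x$. At each $x$, choose the first $j$ that comes within $\eps$ of the infimum.
\end{proof}

\begin{lem}\label{stable}
Let $1<p<\infty$, and let $\|U(x,s)\|\le m(x-s)$ for a majorant $m$. Then $\|U(x,s)P(s)\|\le K_+e^{-(x-s)}$ for all $x\ge s$.
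\end{lem}

\begin{proof}
By translation it suffices to consider $U(T,0)P(0)$ with $T\ge0$. Take unit vectors $v\in E$ and $v^*\in E^*$ such that $L=\langle U(T,0)P(0)v,v^*\rangle>0$. In the notation of Lemma \ref{test}, put $\delta=a+b-T$. We have to show that
\begin{equation}\label{goal}
L\le m(a)m(b)e^\delta .
\end{equation}
Let $u(x)=U(x,0)P(0)v$ for $x\ge0$, and take $n$ and $\tilde u$ from Lemma \ref{sel} with $R=Q$. Since $U(x,0)v-u(x)\in\Im Q(x)$ and $u(T)=U(T,x)u(x)$, we have
\begin{equation}\label{two}
n(x)\le m(x)\quad(x\ge0),\qquad\|u(x)\|\ge L/m(T-x)\quad(0\le x\le T).
\end{equation}

\emph{Long times: $\delta\le0$.} Define $\varphi$ to be $\chi(x)$ on $[0,a]$, $e^{x-a}$ on $[a,T-b]$, and $e^{-\delta}\theta(T-x)/\theta(b)$ on $[T-b,T]$. Let $f=\varphi'\tilde u$ on $[0,a]$, $f=\varphi'u$ on $(a,T]$, and $f=0$ elsewhere. Then $P(x)\calG f(x)=\varphi(x)u(x)$ on $[0,T]$, and $Q(x)\calG f(x)=0$ for $x\ge a$. In particular $\|\calG f\|\ge\chi n$ on $[0,a]$. Since $\chi'\ge\chi$ and $|\theta'|\le\theta$, Lemma \ref{test} and \eqref{two} give
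\begin{gather*}
\Delta([0,a])\le\int_0^a\big((\chi')^p(n+\eps)^p-\chi^pn^p\big)\le m(a)^p+O(\eps),\\
\Delta([a,T-b])=0,\qquad\Delta([T-b,T])\le-\big(e^{-\delta}L/m(b)\big)^p .
\end{gather*}
The sum of the three terms is nonnegative, and \eqref{goal} follows as $\eps\to0$.

\emph{Short times: $\delta>0$.} The intervals $[0,a]$ and $[T-b,T]$ now overlap. Put $x_1=T-b=a-\delta$ and $J=[x_1,a]$. We allow $x_1<0$ and $a>T$. Define
\[
f(x)=\begin{cases}
\chi'(x)\tilde u(x),&0\le x<x_1,\\
\chi'(x)U(x,0)v,&\max\{0,x_1\}\le x\le a,\\
\varphi'(x)u(x),&a<x\le T,
\end{cases}
\]
and $f=0$ elsewhere. Here $\varphi(x)=\theta(T-x)/\theta(T-a)$, and empty ranges are omitted. Put $L_1=L/W(T-a)$ if $T>a$, and $L_1=0$ otherwise. As in the first case, the range $[0,x_1)$ contributes at most $D(x_1)+O(\eps)$ to $\Delta$, and the range $(a,T]$ contributes at most $-L_1^p$. On $J$ we have $\|f\|\le\chi'm$ and
\begin{equation}\label{out}
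\calG f(x)=\chi(x)u(x)-(1-\chi(x))U(x,0)Q(0)v,
\end{equation}
where the first term is zero for $x\le0$. This does not depend on $\eps$. Letting $\eps\to0$ and using \eqref{c1}, we obtain
\begin{equation}\label{primal}
\int_J\|\calG f\|^p+L_1^p\le m(a)^p(1+\gamma).
\end{equation}

Let $\psi$ and $\gamma^*$ be the function $\chi$ and the number $\gamma$ of Lemma \ref{test} for the index $q$, with the same $\delta$. Thus $\psi(b)=1$, and $T-x$ runs over $[b-\delta,b]$ as $x$ runs over $J$. Put $c=\langle U(T,0)v,v^*\rangle$. For $x\in J$ with $x\le T$, formula \eqref{out} gives
\[
\langle U(T,x)\calG f(x),v^*\rangle=L-(1-\chi(x))c .
\]
Multiply by $\psi'(T-x)$, which vanishes for $x>T$, integrate over $J$, and add $\psi(T-a)L$. The result is
\[
L-cS,\qquad\text{where}\quad S=\iint_{x_1<x<s<a}\chi'(s)\psi'(T-x)\,ds\,dx .
\]
Its absolute value is at most $\int_J(\psi'm)(T-x)\|\calG f(x)\|\,dx+(\psi W)(T-a)L_1$, the last term being zero if $T\le a$. Apply H\"older's inequality, then \eqref{primal} and \eqref{c1} for the index $q$. This gives
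\begin{equation}\label{hold}
\frac{|L-cS|}{m(a)m(b)}\le(1+\gamma)^{1/p}(1+\gamma^*)^{1/q}\le1+\frac\gamma p+\frac{\gamma^*}q .
\end{equation}

It remains to estimate $cS$. Where the integrand of $S$ is nonzero we have $s\ge0$ and $x\le T$, so there is $\tau\in[x,s]\cap[0,T]$. Since $e^tm(t)$ is nondecreasing,
\[
|c|\le m(\tau)m(T-\tau)\le e^{s-x}m(s)m(T-x).
\]
Put $\alpha(s)=(\chi'm)(s)/m(a)$ and $\alpha^*(x)=(\psi'm)(T-x)/m(b)$. By Young's inequality and \eqref{c2} for both indices,
\begin{align*}
\frac{|c|S}{m(a)m(b)}&\le\iint_{x_1<x<s<a}e^{s-x}\alpha(s)\alpha^*(x)\,ds\,dx\\
&\le\frac1p\int_J(e^{s-x_1}-1)\alpha(s)^p\,ds+\frac1q\int_J(e^{a-x}-1)\alpha^*(x)^q\,dx\\
&\le e^\delta-1-\frac\gamma p-\frac{\gamma^*}q .
\end{align*}
Adding this to \eqref{hold} gives \eqref{goal}.
\end{proof}

\begin{lem}\label{unstable}
Let $1<p<\infty$, and let \eqref{growth} hold with $\beta\ge1$. Then $\|U(s,x)Q(x)\|\le K_-e^{-(x-s)}$ for all $x\ge s$.
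\end{lem}

\begin{proof}
We may assume $\beta>1$, since the case $\beta=1$ follows by letting $\beta$ decrease to $1$. Put $h_\pm=e^{qz_\pm}$. From $\Phi_p(z_\pm)=\beta$ and $pq=p+q$ we get
\begin{equation}\label{hid}
h_\pm^p-1=p\,e^{pz_\pm}(h_\pm-\beta).
\end{equation}
In particular $h_-<1<\beta<h_+$.

Fix a unit vector $v$ and $T\ge0$. Let $u(x)=U(x,0)Q(0)v$ for $x\in\bbR$, and $L=\|u(-T)\|$. Take $n$ and $\tilde u$ on $[0,\infty)$ from Lemma \ref{sel} with $R=P$. Then
\[
n(x)\le Me^{\beta x}\quad(x\ge0),\qquad\|u(x)\|\ge LM^{-1}e^{\beta(x+T)}\quad(x\le-T).
\]
Define $\varphi$ to be $e^{-h_+x}$ for $x\ge0$, $e^{-x}$ on $[-T,0]$, and $e^{T-h_-(x+T)}$ for $x\le-T$. For $N>T$ let $f=\varphi'\tilde u$ on $[0,\infty)$, $f=\varphi'u$ on $[-N,0)$, and $f=0$ elsewhere. Since $h_+>\beta$, we have $f\in F_p$. Moreover $Q(x)\calG f(x)=\varphi(x)u(x)$ for $x\ge-N$, and $P(x)\calG f(x)=0$ for $x\le0$. Hence $\Delta([-T,0])=0$, and by \eqref{hid},
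\begin{gather*}
\Delta([0,\infty))\le M^p\int_0^\infty(h_+^p-1)e^{p(\beta-h_+)x}dx+O(\eps)=(Me^{z_+})^p+O(\eps),\\
\Delta([-N,-T])\le-\Big(\frac{e^TL}M\Big)^p\int_{T-N}^0(1-h_-^p)e^{p(\beta-h_-)x}dx .
\end{gather*}
The last integral tends to $e^{pz_-}$ as $N\to\infty$. Since $\Delta([-N,\infty))\ge0$, we conclude that $e^TLe^{z_-}/M\le Me^{z_+}$.
\end{proof}

\subsection{The Spaces $L_1$ and $C_0$}

\begin{lem}\label{ends}
The conclusions of Lemmas \ref{stable} and \ref{unstable} also hold for $p=1$ and $p=\infty$.
\end{lem}

\begin{proof}
Let $p=1$. If $f(x)=\eps^{-1}U(x,s)v$ on $[s,s+\eps]$ and $f=0$ elsewhere, then $\calG f(x)=\Gamma(x,s)v$ outside this interval. Letting $\eps\to0$ gives
\begin{equation}\label{L1}
\int_\bbR\|\Gamma(x,s)v\|\,dx\le\|v\|,\qquad s\in\bbR,\ v\in E .
\end{equation}
Fix a unit vector $v$ and put $g(x)=\|\Gamma(x,0)v\|$. Applying \eqref{L1} at time $x$ to the vector $\Gamma(x,0)v$ gives $\int_x^\infty g\le g(x)$ for $x>0$, and $\int_{-\infty}^xg\le g(x)$ for $x<0$. Since $\int_\bbR g\le1$, these differential inequalities yield
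\begin{equation}\label{tails}
\int_t^\infty g\le e^{-t},\qquad\int_{-\infty}^{-t}g\le e^{-t},\qquad t\ge0 .
\end{equation}

Let $L=\|U(T,0)P(0)v\|$ and $b=a_\infty$. Thus $\int_0^bm^{-1}=m(b)^{-1}$ and $K_+=e^bm(b)$. Applying $U(T,x)$ to $\Gamma(x,0)v$, we see that
\[
g(x)\ge\frac L{m(T-x)}\quad(0<x<T),\qquad g(x)\ge\frac{L-m(T)}{m(T-x)}\quad(x<0).
\]
Integrate over $[T-b,T]$. If $T\ge b$, then \eqref{tails} gives $L/m(b)\le e^{b-T}$. If $T<b$, then
\[
\frac L{m(b)}\le1+\int_T^b\frac{m(T)}{m(t)}\,dt\le1+\int_T^be^{t-T}dt=e^{b-T}.
\]
This proves the stable estimate.

Now assume \eqref{growth} with $\beta\ge1$, and let $L=\|U(-T,0)Q(0)v\|$. Then $g(x)\ge LM^{-1}e^{\beta(x+T)}$ for $x<-T$. So \eqref{tails} gives $L\le M\beta e^{-T}=K_-e^{-T}$.

Let $p=\infty$. Fix $x\in\bbR$ and $v^*\in E^*$. The function $s\mapsto\Gamma(x,s)^*v^*$ is weak$^*$ continuous for $s\ne x$, so its norm is lower semicontinuous there. Choosing almost norming vectors locally and joining them by a partition of unity, we get
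\[
\int_\bbR\|\Gamma(x,s)^*v^*\|\,ds=\sup_{\|f\|_\infty\le1}|\langle\calG f(x),v^*\rangle|\le\|v^*\| .
\]
This is \eqref{L1} for the family $U(-s,-x)^*$ on $E^*$, with projections $P(-x)^*$ and Green's function $\Gamma(-s,-x)^*$. The argument following \eqref{L1} did not use strong continuity, so it applies to this family. Taking adjoints completes the proof.
\end{proof}

\subsection{Hyperbolicity with Sharp Constants}
Scalar examples cannot show that the bounds for the projections are sharp. Two dimensions suffice.

\begin{lem}\label{proj}
Let $M\ge1$, $\beta>1$ and $1\le p\le\infty$. On $E=\bbC^2$ with the maximum norm there are evolutionary families satisfying \eqref{growth} and $\|G^{-1}\|\le1$, for which $\sup_x\|Q(x)\|$ is arbitrarily close to $K_-$ and $\sup_x\|P(x)\|$ is arbitrarily close to $1+K_-$.
\end{lem}

\begin{proof}
It suffices to construct such families with $\|G^{-1}\|\le1+o(1)$. Indeed, $K_-$ is continuous in $\beta$, so we can start from a slightly smaller $\beta$ and then rescale time.

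Take $w$ from Lemma \ref{exun} with a small $T$, and let $N$ be large. By Lemmas \ref{unstable} and \ref{ends},
\begin{equation}\label{wb}
w(s)/w(x)\le K_-e^{-(x-s)},\qquad x\ge s .
\end{equation}
Put $\mu=w$ on $(-\infty,0]$, and $\mu(x)=w(0)e^{-N(x-T)_+}$ for $x\ge0$. Define
\begin{align*}
U(x,s)&=\frac{w(x)}{w(s)}\begin{pmatrix}1&0\\1-e^{-N(x-s)}&e^{-N(x-s)}\end{pmatrix},&&s\le x\le0,\\
U(x,s)&=\diag\big(w(x)/w(s),\,\mu(x)/\mu(s)\big),&&0\le s\le x,
\end{align*}
and $U(x,s)=U(x,0)U(0,s)$ for $s<0<x$. The first row has sum $w(x)/w(s)$. The sum of the second row is $w(x)/w(s)$, at most $1$, and at most $w(0)/w(s)$ in the three cases. So \eqref{growth} holds.

The second coordinate axis is stable, and $(w,\mu)$ is an unstable solution. The family therefore has a dichotomy with
\[
Q(x)(\xi_1,\xi_2)=\xi_1\big(1,\mu(x)/w(x)\big).
\]
Thus $\|Q(T)\|\ge w(0)/w(T)$ and $\|P(T)\|=1+w(0)/w(T)$. The ratio $w(0)/w(T)$ is close to $K_-$. By \eqref{wb} we have $\mu\le K_-w$ everywhere, and $\mu\le w$ outside $J=[0,T+N^{-1}\log K_-]$.

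For $t=x-s\ge0$ we have $\|U(x,s)P(s)\|\le(1+K_-)Me^{\beta t-N(t-T)_+}$. So the stable part of $\calG$ has norm $O(T+1/N)$. The unstable part sends $f=(f_1,f_2)$ to $(1,\mu/w)g$, where $g=-G_w^{-1}f_1$ and $\|g\|_p\le\|f\|_p$. Its pointwise norm is $|g|$ outside $J$. If $p<\infty$, then \eqref{wb} gives $\|g\|_\infty\le K_-\|f\|_p$, so $J$ contributes at most $K_-^2|J|^{1/p}\|f\|_p$. If $p=\infty$, then on $J$
\[
\frac\mu w|g|\le\|f\|_\infty\int_0^\infty\frac{w(0)}{w(s)}\,ds\le\|f\|_\infty ,
\]
because $\|G_w^{-1}\|\le1$. In all cases $\|\calG\|\le1+o(1)$ as $T\to0$ and $N\to\infty$.
\end{proof}

We now restore $r$. If $m(t/r)$ is a majorant, $K_+$ denotes the constant \eqref{Kplus} for $m(t/r)$. For $m(t)=Me^{\beta t}$ it is given by \eqref{K}.

\begin{thm}\label{main}
Let $1\le p\le\infty$, $r>0$, and let $m(t/r)$ be a majorant. Let $U$ be an evolutionary family on a Banach space $E$ with $\|U(x,s)\|\le m(x-s)$. Suppose that $G$ is invertible on $F_p$ and $\|G^{-1}\|\le1/r$. Then $U$ has an exponential dichotomy, and the following hold for $t=x-s\ge0$.

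1) $\|U(x,s)P(s)\|\le K_+e^{-rt}$. Consequently,
\[
\|U(x,s)v\|\le\min\{m(t),K_+e^{-rt}\}\|v\|,\qquad v\in\Im P(s).
\]

2) Let $m(t)=Me^{\beta t}$. If $\beta<r$, then $P=I$. If $\beta\ge r$, then $\|U(s,x)Q(x)\|\le K_-e^{-rt}$. Consequently \eqref{unst} holds, $\|Q(x)\|\le K_-$, and $\|P(x)\|\le1+K_-$.

3) For each $t>0$, the numbers $\min\{m(t),K_+e^{-rt}\}$ and $K_-e^{-rt}$ in 1) and 2) are the least possible, even for $E=\bbC$. In particular, neither the exponent $r$ nor the constants $K_\pm$ can be improved. For $\beta>r$ the bounds on $\|P\|$ and $\|Q\|$ are the least possible, even for $\dim E=2$.
\end{thm}

\begin{proof}
The estimates are Lemmas \ref{stable}, \ref{unstable} and \ref{ends}. Part 3) follows from Lemmas \ref{exst}, \ref{exun} and \ref{proj}.

It remains to consider $\beta<r=1$. The spectrum of $G$ misses the open unit disk and is invariant under vertical translations. So it misses the strip $|\Re\lambda|<1$. By \eqref{growth} it lies in the half-plane $\Re\lambda\le\beta$, and hence in $\Re\lambda\le-1$. The spectral mapping theorem now puts $\sigma(e^G)$ inside the unit disk, so $P=I$.
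\end{proof}

\section{Autonomous Case}

For a $C_0$-semigroup $\{e^{tA}\}$ on $E$, let $B$ be the generator of the evolutionary semigroup $(e^{tB}f)(x)=e^{tA}f(x-t)$ on $F_p$. Theorem \ref{main} applies with $G=B$ and a constant projection $P$. We show that its bounds are attained in this class at all times simultaneously. The change of variables in the proof is that of \cite[Theorem 3.1]{LM}.

\begin{thm}\label{auto}
Let $p$, $r$ and $m$ be as in Theorem \ref{main}. Let $E=L_p(\bbR\times\bbN)$ if $p<\infty$, and $E=C_0(\bbR\times\bbN)$ if $p=\infty$.

1) There is a $C_0$-semigroup on $E$ with $\|B^{-1}\|\le1/r$ and
\[
\|e^{tA}\|=\min\{m(t),K_+e^{-rt}\}\quad\text{for all }t>0 .
\]

2) If $m(t)=Me^{\beta t}$ with $\beta\ge r$, there is a $C_0$-group on $E$ with $\|B^{-1}\|\le1/r$, $\|e^{tA}\|\le m(t)$ and $\|e^{-tA}\|=K_-e^{-rt}$ for all $t>0$.

The direct sum of the two attains both \eqref{st} and \eqref{unst} at every $t>0$.
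\end{thm}

\begin{proof}
1) Consider all weights $w$ for which $U_w$ satisfies the hypotheses of Theorem \ref{main} with $P=I$. Choose a sequence $(w_j)$ that is dense in this set for locally uniform convergence, and define
\[
(e^{tA}v)(y,j)=\frac{w_j(y)}{w_j(y-t)}\,v(y-t,j).
\]
These operators form a semigroup bounded by $m(t)$. It is strongly continuous on compactly supported continuous functions, and hence on $E$. Its norm at time $t$ is $\sup_{j,y}w_j(y)/w_j(y-t)$. By Theorem \ref{main} this equals $\min\{m(t),K_+e^{-t}\}$.

In particular, the semigroup is exponentially stable. Identify $F_p$ with a space of scalar functions $h(x,y,j)$. For continuous $h$ with compact support,
\[
-(B^{-1}h)(x,y,j)=\int_0^\infty\frac{w_j(y)}{w_j(y-t)}\,h(x-t,y-t,j)\,dt .
\]
On each line $x-y=\mathrm{const}$ the operator $B^{-1}$ thus acts as $G_{w_j}^{-1}$, which has norm at most $1$. Integrating over the lines and summing over $j$, or taking the supremum if $p=\infty$, gives $\|B^{-1}\|\le1$.

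2) Use the weights with $P=0$. By Theorem \ref{main}, the same formula defines a $C_0$-group with $\|e^{-tA}\|=K_-e^{-t}$ for $t>0$. Now $B^{-1}=\int_0^\infty e^{-tB}dt$, and the argument along lines is unchanged.
\end{proof}

For a Hilbert space and $p=2$, Plancherel's theorem gives $\|B^{-1}\|=\sup_{\xi\in\bbR}\|(i\xi-A)^{-1}\|$. For a stable semigroup this is also the supremum of the resolvent norm over the right half-plane.

\begin{cor}
Let $r>0$ and let $m(t/r)$ be a majorant. There is a $C_0$-semigroup on a Hilbert space such that
\[
\sup_{\Re\lambda\ge0}\|(\lambda-A)^{-1}\|=1/r,\qquad\|e^{tA}\|=\min\{m(t),K_+e^{-rt}\}\quad(t>0),
\]
where $K_+$ is taken for $p=2$. In particular, there is a contraction semigroup with this resolvent norm and with $\|e^{tA}\|=\min\{1,e^{\pi/2-rt}\}$ for all $t\ge0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{auto} with $p=2$. If the supremum were smaller than $1/r$, Theorem \ref{main} would give decay faster than $e^{-rt}$, which is not the case. For $m\equiv1$ we have $K_+=\exp\int_\bbR dz/\cosh2z=e^{\pi/2}$.
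\end{proof}

This answers the question in \cite{HSV}. For $p=2$ and smooth $m$, the function $ym^2$ from \eqref{ric} solves the Riccati equation of \cite{HS2,HSV}, and $a_2$ is their number $a^*$. So for every such majorant the bound of \cite[Theorem 1.10]{HS2} is exact at all times. It cannot be improved by iteration with the same resolvent bound, or by use of the semigroup law.

\medskip
\noindent\textbf{Remark.} For $m\equiv1$, $p=2$, $r=1$ and $T>\pi/2$, the weights of Lemma \ref{exst} converge on $[0,T]$ as $\eps\to0$. The limit describes transport on $(0,T)$ with unit damping on $(\pi/4,T-\pi/4)$ and no damping near the ends. The differentiation operator of \cite[Section 3]{HSV} corresponds to $T=\pi/2$, where the damped part disappears.

\begin{thebibliography}{HSV}

\bibitem[B1]{B1} A. G. Baskakov, \emph{Linear differential operators with unbounded operator coefficients and semigroups of bounded operators}, Math. Notes \textbf{59} (1996), 586--593.

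\bibitem[B2]{B2} A. G. Baskakov, \emph{Estimates for the Green's function and parameters of exponential dichotomy of a hyperbolic operator semigroup and linear relations}, Sb. Math. \textbf{206} (2015), 1049--1086.

\bibitem[Be]{Be} P. R. Beesack, \emph{Hardy's inequality and its extensions}, Pacific J. Math. \textbf{11} (1961), 39--61.

\bibitem[CL]{CL} C. Chicone and Y. Latushkin, \emph{Evolution Semigroups in Dynamical Systems and Differential Equations}, Math. Surveys Monogr. 70, Amer. Math. Soc., 1999.

\bibitem[G]{G} L. Gearhart, \emph{Spectral theory for contraction semigroups on Hilbert space}, Trans. Amer. Math. Soc. \textbf{236} (1978), 385--394.

\bibitem[H]{H} B. Helffer, \emph{Stability estimates for semigroups in the Banach case}, arXiv:2303.09320.

\bibitem[HS1]{HS1} B. Helffer and J. Sj\"ostrand, \emph{From resolvent bounds to semigroup bounds}, arXiv:1001.4171.

\bibitem[HS2]{HS2} B. Helffer and J. Sj\"ostrand, \emph{Improving semi-groups bounds with resolvent estimates}, arXiv:2103.06792.

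\bibitem[HSV]{HSV} B. Helffer, J. Sj\"ostrand and J. Viola, \emph{Discussing semigroup bounds with resolvent estimates}, arXiv:2303.12435.

\bibitem[LM]{LM} Y. Latushkin and S. Montgomery-Smith, \emph{Evolutionary semigroups and Lyapunov theorems in Banach spaces}, J. Funct. Anal. \textbf{127} (1995), 173--197; arXiv:math/9307201.

\bibitem[LR]{LR} Y. Latushkin and T. Randolph, \emph{Dichotomy of differential equations on Banach spaces and an algebra of weighted translation operators}, Integral Equations Operator Theory \textbf{23} (1995), 472--500.

\bibitem[LY]{LY} Y. Latushkin and V. Yurov, \emph{Stability estimates for semigroups on Banach spaces}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 5203--5216.

\bibitem[P]{P} J. Pr\"uss, \emph{On the spectrum of $C_0$-semigroups}, Trans. Amer. Math. Soc. \textbf{284} (1984), 847--857.

\bibitem[W]{W} D. Wei, \emph{Diffusion and mixing in fluid flow via the resolvent estimate}, arXiv:1811.11904.

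\end{thebibliography}

\end{document}
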